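\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Singular Traces and the Density of States on Open Manifolds\\ under Sharp Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hekkelman and McDonald proved a Dixmier trace formula for the density of states of second order elliptic operators on manifolds of bounded geometry with regular subexponential volume growth. We prove the formula on every complete manifold of infinite volume on which $|B(x_0,R+1)|/|B(x_0,R)|$ stays bounded, in particular whenever the Ricci curvature is bounded below. It holds for all positive normalised traces and all operators with off-diagonal heat bounds. If the ratio tends to $1$, the existence of the density of states is equivalent to a Weyl law. Both growth conditions are necessary for this class of operators. We also disprove a conjecture of Azamov, McDonald, Sukochev and Zanin.
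\end{abstract}

\section{Introduction}

In an infinitely extended quantum system one cannot count energy levels, but one can often count them per unit volume. The result is the density of states (DOS). Throughout, $X$ is a connected complete Riemannian manifold of infinite volume with a base point $x_0$, and $S\to X$ is a Hermitian vector bundle of finite rank. We write $V(R)$ for the volume of the closed ball $B(x_0,R)$, and $\chi_R$ for multiplication by its indicator function on $L_2(X,S)$. As in \cite{HM,Simon}, a lower-bounded self-adjoint operator $P$ on $L_2(X,S)$ \emph{admits a density of states} if
\begin{equation}\label{eq:averages}
 \frac{1}{V(R)}\Tr\big(\chi_R\e^{-tP}\chi_R\big)
\end{equation}
has a finite limit as $R\to\infty$ for each $t>0$. The limit is the Laplace transform of a Borel measure $\nu_P$, the DOS of $P$. If \eqref{eq:averages} is merely bounded in $R\geq1$ for each $t>0$, we say that $P$ has \emph{bounded density}. Every operator admitting a DOS has bounded density.

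This paper concerns the formula
\begin{equation}\label{eq:formula}
 \Tr_\omega(f(P)M_w)=\int_\R f\dd\nu_P,\qquad w(x)=\frac{1}{1+V(d_X(x,x_0))},
\end{equation}
in which $M_w$ is multiplication by $w$ and $\Tr_\omega$ is a Dixmier trace on the weak trace class $\Lc_{1,\infty}$. With an equivalent weight, it was found by Azamov, McDonald, Sukochev and Zanin \cite{AMSZ} for Schr\"odinger operators on $\R^d$ with bounded potential. A version for discrete metric spaces, under a growth condition called Property~(C), is in \cite{AHMSZ}.

The most general result for manifolds known to us is due to Hekkelman and McDonald \cite[Theorem~1.3]{HM}; see also \cite[Chapter~6]{Thesis}. They prove \eqref{eq:formula} when $X$ has bounded geometry, $P$ is uniformly elliptic of order two, and $X$ has their Property~(D):
\[
 \big\{V'(k)/V(k)\big\}_{k\geq1}\in\ell_2,\qquad \lim_{R\to\infty}V''(R)/V'(R)=0.
\]
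This constrains two derivatives of the volume and rules out exponential growth. We replace it by the following conditions.

\begin{Definition}
The manifold $X$ has \emph{Property~(E)} if $\sup_{R\geq1}V(R+1)/V(R)<\infty$. It has \emph{Property~(F)} if $V(R+1)/V(R)\to1$ as $R\to\infty$.
\end{Definition}

Property~(D) implies (F) by \cite[Lemma~4.11]{HM}, and (F) implies (E). By the Bishop--Gromov inequality, (E) holds whenever the Ricci curvature is bounded below, and (F) holds whenever it is non-negative. In particular, \emph{every} non-compact manifold of bounded geometry has Property~(E).

In place of ellipticity, we ask only that heat does not spread too fast.

\begin{Definition}
A lower-bounded self-adjoint operator $P$ on $L_2(X,S)$ is \emph{heat-local} if for all $t,a>0$ there is a constant $C_{t,a}$ with
\[
 \big\|(1-\chi_{R+r})\e^{-tP}\chi_R\big\|\leq C_{t,a}\e^{-ar},\qquad R,r\geq0.
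\]
\end{Definition}

On any $X$, this class contains the Hodge Laplacian, squares of Dirac operators, and Schr\"odinger operators $\nabla^*\nabla+U$ with $U$ locally integrable and bounded below. Under bounded geometry it contains all lower-bounded self-adjoint uniformly elliptic operators of any positive order, and these have bounded density (Proposition~\ref{P:local}).

Let $\Ec$ be the space of continuous functions $f$ on $\R$ such that $f(\lambda)=O(\e^{-t\lambda})$ as $\lambda\to+\infty$ for some $t>0$. It contains $C_c(\R)$. For $v\geq1$, let $R(v)$ be the radius with $1+V(R(v))=v$, and put
\[
 \nu_v(f):=\frac1v\Tr\big(\chi_{R(v)}f(P)\chi_{R(v)}\big).
\]
Eigenvalues and singular values are denoted by $\lambda(k,\cdot)$ and $\mu(k,\cdot)$; see Section~\ref{S:prelim}.

\begin{Theorem}\label{T:main}
Let $X$ have Property~$($E$)$, let $P$ be heat-local with bounded density, and let $f\in\Ec$. Then $f(P)M_w\in\Lc_{1,\infty}$ and
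\begin{equation}\label{eq:main}
 \sum_{k=0}^{n-1}\lambda(k,f(P)M_w)=\int_1^n\nu_v(f)\,\frac{\mathrm{d}v}{v}+O(1),\qquad n\to\infty.
\end{equation}
If $P$ admits a density of states, then
\[
 \varphi(f(P)M_w)=\int_\R f\dd\nu_P
\]
for every positive normalised trace $\varphi$ on $\Lc_{1,\infty}$, in particular for every Dixmier trace.
\end{Theorem}

Thus Property~(D) can be deleted from \cite[Theorem~1.3]{HM}, together with the restriction on the order. For Schr\"odinger operators admitting a DOS, bounded geometry can be weakened to a lower Ricci bound, with no condition on the injectivity radius. Formula \eqref{eq:main} also computes the traces when there is no DOS.

Under Property~(F), hence in every case covered by \cite[Theorem~1.3]{HM} or \cite{AMSZ}, the DOS governs the individual eigenvalues, and there is a converse.

\begin{Theorem}\label{T:weyl}
Let $X$ have Property~$($F$)$, and let $P$ be heat-local with bounded density. The following are equivalent:
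\begin{enumerate}\itemsep=0pt
\item[$(i)$] $P$ admits a density of states;
\item[$(ii)$] $\lim_{k\to\infty}k\,\mu(k,f(P)M_w)$ exists for every $f\in C_c(\R)$;
\item[$(iii)$] $\lim_{k\to\infty}k\,\lambda(k,f(P)M_w)$ exists for every $0\leq f\in C_c(\R)$.
\end{enumerate}
In that case, the limits in $(ii)$ and $(iii)$ equal $\int_\R|f|\dd\nu_P$.
\end{Theorem}

Neither growth condition can be weakened. On \emph{every} $X$ without Property~(E) the conclusion of Theorem~\ref{T:main} fails for some heat-local operator admitting a DOS, and likewise for Property~(F) and Theorem~\ref{T:weyl} (Proposition~\ref{P:sharp}). That operator is not differential, and we make no claim of necessity for differential operators alone.

It was conjectured at the end of \cite[Section~1]{AMSZ} that a Schr\"odinger operator $H$ on $\R^d$ with bounded potential admits a DOS as soon as $f(H)M_{\langle x\rangle^{-d}}$ is Dixmier measurable for all $f\in C_c(\R)$. The question is raised again in \cite{AHMSZ}. Proposition~\ref{P:conjecture} gives a counterexample, and Theorem~\ref{T:weyl} shows that the statement becomes true when measurability is replaced by a Weyl law.

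Theorem~\ref{T:main} rests on a statement about operators on a separable Hilbert space.

\begin{Theorem}\label{T:abstract}
Let $P$ be self-adjoint and lower-bounded, let $W\geq0$ be bounded, and suppose that $\e^{-tP}W\in\Lc_{1,\infty}$ for all $t>0$. Put $E_v=\chi_{[1/v,\infty)}(W)$. For $f\in\Ec$, the function $a_f(v)=v^{-1}\Tr(E_vf(P)E_v)$ is bounded on $[1,\infty)$, and
\[
 \sum_{k=0}^{n-1}\lambda(k,f(P)W)=\int_1^na_f(v)\,\frac{\mathrm{d}v}{v}+O(1).
\]
If $a_f(v)\to c$ as $v\to\infty$, then $\varphi(f(P)W)=c$ for every positive normalised trace $\varphi$.
\end{Theorem}

For Dixmier traces and $f(\lambda)=\e^{-t\lambda}$, the last assertion is \cite[Theorem~1.4]{HM}, where it is proved under the further hypothesis $\e^{-tP}[P,W]\in\Lc_1$. That hypothesis is the reason for Property~(D), and Theorem~\ref{T:abstract} shows that it is superfluous.

Several ingredients come from earlier work. Dyadic decompositions in the theory of traces are due to Pietsch \cite{Pietsch}. Eigenvalue sums with an $O(1)$ remainder are characteristic of the modulated operators of Kalton, Lord, Potapov and Sukochev \cite{KLPS}. For weights which themselves lie in $\Lc_{1,\infty}$, that theory underlies \cite{AHMSZ} and the logarithmic mean formulas of \cite{HM2}; on a manifold, $M_w$ is not even compact. We use the exponential weights of Gaffney and Davies \cite{Davies,Gaffney}, a variant of the semigroup factorisation in \cite[Section~B.9]{Simon}, and the moment method for Szeg\H{o} limit theorems \cite{Widom}. Eigenvalue asymptotics related to the implication $(i)\Rightarrow(iii)$ are known for particular operators on $\R^d$, through the work of Alama, Deift and Hempel \cite{ADH} on spectral gaps and of Raikov \cite{Raikov} on constant magnetic fields.

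As an application, Section~\ref{S:roe} gives a singular trace form of Roe's index theorem which assumes neither Property~(D) nor the existence of a DOS.

\section{Preliminaries}\label{S:prelim}

\subsection{Operator theory}

A general reference is \cite{LSZ}. For a compact operator $T$, let $\{\lambda(k,T)\}_{k\geq0}$ list the eigenvalues with algebraic multiplicity in order of non-increasing modulus, and let $\mu(k,T)=\lambda(k,|T|)$. We write $\|T\|_p^p=\sum_k\mu(k,T)^p$ and $\|T\|_{1,\infty}=\sup_k(k+1)\mu(k,T)$, with corresponding ideals $\Lc_p$ and $\Lc_{1,\infty}$. H\"older's inequality holds for all positive exponents, and $\|\cdot\|_p^p$ is subadditive for $0<p\leq1$. The counting function $n(s,T)=\#\{k\colon\mu(k,T)>s\}$ satisfies
\begin{equation}\label{eq:kyfan}
 n(s+s',T+T')\leq n(s,T)+n(s',T'),\qquad n(s,T)\leq s^{-p}\|T\|_p^p.
\end{equation}
Moreover, $k\mu(k,T)\to c$ as $k\to\infty$ if and only if $s\,n(s,T)\to c$ as $s\to0$.

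A trace on $\Lc_{1,\infty}$ is a unitarily invariant linear functional. It is normalised if it takes the value $1$ on $\mathrm{diag}\{1/(k+1)\}_{k\geq0}$. Positive normalised traces are continuous and vanish on $\Lc_1$. Among them are the Dixmier traces, obtained by applying a state $\omega$ on $\ell_\infty/c_0$ to the sequence $\frac1{\log(2+n)}\sum_{k\leq n}\lambda(k,T)$. An operator is Dixmier measurable if all Dixmier traces agree on it.

We quote two results. First, partial sums of eigenvalues are additive up to a bounded error \cite{KLPS,LSZ}:
\begin{equation}\label{eq:additive}
 \sum_{k=0}^{n-1}\big(\lambda(k,T+T')-\lambda(k,T)-\lambda(k,T')\big)=O(1),\qquad T,T'\in\Lc_{1,\infty}.
\end{equation}
Second, by Semenov, Sukochev, Usachev and Zanin \cite{SSUZ}, for each positive normalised trace $\varphi$ there is a Banach limit $\theta_\varphi$ such that
\[
 \varphi(T)=\theta_\varphi\Bigg(\bigg\{\frac1{\log2}\sum_{k=2^j-1}^{2^{j+1}-2}\lambda(k,T)\bigg\}_{j\geq0}\Bigg),\qquad T\in\Lc_{1,\infty}.
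\]
For a bounded measurable function $a$ on $[1,\infty)$, define
\[
 L_\varphi(a):=\theta_\varphi\Bigg(\bigg\{\frac1{\log2}\int_{2^j}^{2^{j+1}}a(v)\,\frac{\mathrm{d}v}{v}\bigg\}_{j\geq0}\Bigg).
\]
Then $|L_\varphi(a)|\leq\|a\|_\infty$, and $L_\varphi(a)=\lim_{v\to\infty}a(v)$ when this limit exists. A Banach limit vanishes on $\{b_{j+1}-b_j\}_j$ for every bounded sequence $b$. Hence, for $T\in\Lc_{1,\infty}$,
\begin{equation}\label{eq:traces}
 \sum_{k=0}^{n-1}\lambda(k,T)=\int_1^na(v)\,\frac{\mathrm{d}v}{v}+O(1)\quad\Longrightarrow\quad\varphi(T)=L_\varphi(a).
\end{equation}

\subsection{Preliminaries on manifolds}\label{S:manifolds}

Put $\rho(x)=d_X(x,x_0)$. Each sphere $\{\rho=R\}$ lies in the image of a Euclidean sphere under $\exp_{x_0}$, so it has measure zero. Each open annulus is non-empty, since $X$ is connected and unbounded. Thus $V$ is an increasing homeomorphism of $[0,\infty)$, the map $V\circ\rho$ pushes the volume forward to Lebesgue measure, and
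\begin{equation}\label{eq:balls}
 \chi_{[1/v,\infty)}(M_w)=\chi_{R(v)},\qquad v\geq1.
\end{equation}

Let $\lambda_0$ be a lower bound for $P$. If $f\in\Ec$, then $\e^{t\lambda}f(\lambda)$ lies in $C_0([\lambda_0,\infty))$ for some $t>0$. By the Stone--Weierstrass theorem, for each $\varepsilon>0$ there is a linear combination $p$ of exponentials $\e^{-s\lambda}$, $s>0$, with
\begin{equation}\label{eq:approx}
 |f(\lambda)-p(\lambda)|\leq\varepsilon\e^{-t\lambda},\qquad\lambda\geq\lambda_0.
\end{equation}
The same can be achieved with $p\in C_c(\R)$. So if $P$ has bounded density, convergence of $\nu_v(f)$ as $v\to\infty$ for all exponentials, for all $f\in C_c(\R)$ and for all $f\in\Ec$ are equivalent, and the limit is then $\int f\dd\nu_P$.

Bounded geometry enters only in Proposition~\ref{P:local}$(b)$ and Section~\ref{S:roe}. Suppose that $X$ and $S$ have bounded geometry. As in \cite{HM,Kordyukov}, $EBD^m(X,S)$ denotes the uniformly elliptic differential operators of order $m\geq1$ whose coefficients are uniformly bounded, with all derivatives, in normal coordinates. We use the following facts from \cite{Kordyukov,Shubin}. There is a partition of unity $\{\zeta_j\}$, with uniformly bounded derivatives of each order, subordinate to a cover of finite multiplicity by balls $B(x_j,r_0)$ with $r_0\leq1$. A self-adjoint $P\in EBD^m(X,S)$ has the Sobolev space $H^m$ as its domain, and
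\begin{equation}\label{eq:elliptic}
 \|u\|_{H^m}\leq C(\|Pu\|+\|u\|),\qquad\|u\|_{H^{m-1}}\leq\varepsilon\|u\|_{H^m}+C_\varepsilon\|u\|.
\end{equation}
If $P$ is also lower-bounded, then $\e^{-tP}$ is bounded between any two Sobolev spaces, and therefore has a uniformly bounded smooth kernel.

\section{Proof of Theorem~\ref{T:abstract}}

In this section $W\geq0$ is bounded and $E_v=\chi_{[1/v,\infty)}(W)$. The idea is that a bound in $\Lc_q$ with $q<1$ can stand in for a bound on the rank.

\begin{Lemma}\label{L:cut}
Let $0<q<1$. Suppose that $T$ and $Y_n$, $n\geq1$, satisfy
\[
 \|Y_n\|_q^q\leq Cn^{1-q},\qquad\|T-Y_n\|\leq C/n.
\]
Then $T\in\Lc_{1,\infty}$ and $\sum_{k=0}^{n-1}\mu(k,T)=\|Y_n\|_1+O(1)$.
\end{Lemma}

\begin{proof}
From $n\,\mu(n-1,Y_n)^q\leq\|Y_n\|_q^q$ we get $\mu(n-1,Y_n)\leq C^{1/q}/n$. Also $|\mu(k,T)-\mu(k,Y_n)|\leq C/n$ for all $k$. Hence $\mu(n-1,T)=O(1/n)$, and the sums of the first $n$ singular values of $T$ and of $Y_n$ differ by at most $C$. Finally,
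\[
 \sum_{k\geq n}\mu(k,Y_n)\leq\mu(n-1,Y_n)^{1-q}\|Y_n\|_q^q\leq C^{1/q}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{L:dyadic}
Let $0<p<2$, and let $A$ be a bounded operator with $\|AE_v\|_p^p\leq Cv$ for all $v\geq1$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $p<1$, then $\|AWE_v\|_p^p\leq C'v^{1-p}$ for $v\geq1$, and $AW\in\Lc_{1,\infty}$.
\item[$(b)$] We have $\|AE_v\|_2^2\leq C'v$ for $v\geq1$, $AWA^*\in\Lc_{1,\infty}$, and
\[
 \sum_{k=0}^{n-1}\mu(k,AWA^*)=\int_1^n\|AE_v\|_2^2\,\frac{\mathrm{d}v}{v^2}+O(1).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $F_0=E_1$ and $F_j=E_{2^j}-E_{2^{j-1}}$ for $j\geq1$. Then $F_j=E_{2^j}F_j$ and $\|WF_j\|\leq c2^{-j}$, where $c=\max\{2,\|W\|\}$. Moreover, $E_v=\sum_{2^j<2v}F_jE_v$.

$(a)$ By subadditivity,
\[
 \|AWE_v\|_p^p\leq\sum_{2^j<2v}\|AE_{2^j}\|_p^p\,\|WF_j\|^p\leq Cc^p\sum_{2^j<2v}2^{j(1-p)}\leq C'v^{1-p}.
\]
Since $\|AW(1-E_n)\|\leq\|A\|/n$, Lemma~\ref{L:cut} applies with $Y_n=AWE_n$.

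$(b)$ The first claim follows from $\|AE_v\|_2^2\leq\|A\|^{2-p}\|AE_v\|_p^p$. Let $q=p/2<1$ and $Y_n=AWE_nA^*\geq0$. Using $\|BB^*\|_q^q=\|B\|_p^p$, we find
\[
 \|Y_n\|_q^q\leq\sum_{2^j<2n}\big\|AW^{1/2}F_jE_n\big\|_p^p\leq Cc^q\sum_{2^j<2n}2^{j(1-q)}\leq C'n^{1-q}.
\]
Also $\|AWA^*-Y_n\|\leq\|A\|^2/n$. By Lemma~\ref{L:cut}, it remains to compute $\Tr(Y_n)$. The functional calculus gives
\[
 WE_n=(W-1)_++\frac1nE_n+\int_1^nE_v\,\frac{\mathrm{d}v}{v^2}.
\]
Apply $\Tr(A\,\cdot\,A^*)$ to these positive operators. The first two terms contribute at most $\|W\|\,\|AE_1\|_2^2$ and $\|AE_n\|_2^2/n$, which are bounded in $n$. The third gives the stated integral by Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:abstract}]
For any $f\in\Ec$, the operator $f(P)$ is a bounded operator times some $\e^{-tP}$, so $f(P)W\in\Lc_{1,\infty}$. Each $f\in\Ec$ is a linear combination of four non-negative elements of $\Ec$. By \eqref{eq:additive}, we may assume $f\geq0$.

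Let $A=f^{1/2}(P)$. Since $f^{1/2}\in\Ec$, we have $AW\in\Lc_{1,\infty}$. We can write $E_v=Wh_v(W)$ with $\|h_v\|_\infty\leq v$, and so
\[
 \mu(k,AE_v)\leq C\min\Big\{1,\frac v{k+1}\Big\},\qquad\|AE_v\|_{3/2}^{3/2}\leq3C^{3/2}v.
\]
Thus Lemma~\ref{L:dyadic}$(b)$ applies with $p=3/2$, and $\|AE_v\|_2^2=v\,a_f(v)$. The operators $f(P)W=A(AW)$ and $(AW)A\geq0$ have the same non-zero eigenvalues with the same algebraic multiplicities. Therefore $\lambda(k,f(P)W)=\mu(k,AWA)$, which proves the formula for the eigenvalue sums. The last assertion follows from \eqref{eq:traces}.
\end{proof}

\begin{Remark}
It is not enough to assume the hypothesis for one value of $t$. If $W=\e^{-P}=\mathrm{diag}\{k^{-1/2}\}_{k\geq1}$ and $f(\lambda)=\e^{-\lambda}$, then $\varphi(f(P)W)=1$, whereas $a_f(v)\to2$.
\end{Remark}

\section{Manifolds with Property (E)}

We first show that the usual operators are heat-local. This is the standard method of \cite{Davies,Gaffney}, and we include the argument to cover the generality needed here.

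\begin{Proposition}\label{P:local}
The operator $P$ is heat-local in each of the following cases.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $P$ is associated with the closure of the form
\[
 \mathfrak q(u,u)=\|Qu\|^2+\int_X\langle Uu,u\rangle,\qquad u\in C_c^\infty(X,S).
\]
Here $U\geq-c_0$ is a locally integrable Hermitian section of $\mathrm{End}(S)$, and $Q$ is a first order differential operator with smooth coefficients, from $S$ to a Hermitian bundle, whose principal symbol satisfies $\|\sigma_Q(x,\xi)\|\leq\kappa|\xi|$.
\item[$(b)$] $X$ and $S$ have bounded geometry, and $P\in EBD^m(X,S)$ is self-adjoint and lower-bounded.
\end{enumerate}
In case $(b)$, $P$ also has bounded density.
\end{Proposition}

\begin{proof}
The last claim holds because $\e^{-tP}$ has a bounded kernel. Fix $a>0$, and let $\psi_0=a\min\{(\rho-R)_+,r\}$, a bounded $a$-Lipschitz function. We will find a real function $\psi$ with $|\psi-\psi_0|\leq a$, and a constant $c$ independent of $R$ and $r$, such that
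\begin{equation}\label{eq:davies}
 \operatorname{Re}\big\langle Pu,\e^{2\psi}u\big\rangle\geq-c\big\|\e^\psi u\big\|^2,\qquad u\in\operatorname{dom}P.
\end{equation}
Differentiating $\|\e^\psi\e^{-tP}u\|^2$ in $t$ then gives $\|\e^\psi\e^{-tP}\e^{-\psi}\|\leq\e^{ct}$. Since $\psi\leq a$ on $B(x_0,R)$ and $\psi\geq ar-a$ outside $B(x_0,R+r)$, this yields heat-locality with $C_{t,a}=\e^{ct+2a}$.

$(a)$ Take $\psi=\psi_0$. Compactly supported Lipschitz sections lie in the form domain, by mollification. By the Leibniz rule, multiplication by a bounded Lipschitz function is then bounded on the form domain. For $u\in C_c^\infty(X,S)$, put $z=\e^\psi u$ and $b=[Q,M_\psi]$, so that $\|b\|\leq\kappa a$. Then
\[
 \operatorname{Re}\mathfrak q\big(u,\e^{2\psi}u\big)=\operatorname{Re}\langle Qz-bz,Qz+bz\rangle+\int_X\langle Uz,z\rangle\geq-\big(\kappa^2a^2+c_0\big)\|z\|^2.
\]
This inequality extends to the form domain by continuity, and \eqref{eq:davies} follows.

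$(b)$ Take $\psi=\sum_j\psi_0(x_j)\zeta_j$, so that $|\psi-\psi_0|\leq a$. For fixed $x$ we have $\psi-\psi_0(x)=\sum_j(\psi_0(x_j)-\psi_0(x))\zeta_j$. Differentiating at $x$ shows that each derivative of $\psi$ of positive order is bounded independently of $x$, $R$ and $r$. Hence $\e^\psi P\e^{-\psi}-P$ is a differential operator of order at most $m-1$ whose coefficients, with all their derivatives, are bounded independently of $R$ and $r$. The same holds for its formally symmetric part $B$. By \eqref{eq:elliptic},
\[
 \|Bz\|\leq\tfrac12\|Pz\|+C\|z\|,\qquad z\in H^m,
\]
with $C$ independent of $R$ and $r$. The Kato--Rellich theorem \cite[Theorem~V.4.11]{Kato} gives $P+B\geq-c$, where $c$ depends only on $C$ and the lower bound of $P$. Taking $z=\e^\psi u$ proves \eqref{eq:davies}.
\end{proof}

In \cite{HM}, the inclusion $\e^{-tP}M_w\in\Lc_{1,\infty}$ comes from Cwikel-type estimates, which use the local geometry. The next proposition shows that this is unnecessary. Bounded density is a Hilbert--Schmidt estimate, and under Property~(E) it improves itself.

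\begin{Proposition}\label{P:improve}
Let $X$ have Property~$($E$)$, and let $P$ be heat-local with bounded density. For every $t>0$ there is a constant $C_t$ with
\[
 \big\|\e^{-tP}\chi_R\big\|_{4/5}^{4/5}\leq C_t(1+V(R)),\qquad R\geq0.
\]
\end{Proposition}

\begin{proof}
By monotonicity we may assume $R\geq1$. Call an exponent $q$ \emph{good} if for every $t>0$ we have $\|\e^{-tP}\chi_R\|_q\leq CV(R)^{1/q}$, with $C$ independent of $R\geq1$. Bounded density says that $2$ is good. We show that if $q$ is good and $1/p=1/q+1/4$, then $p$ is good. Three such steps lead from $2$ to $4/5$.

Put $\Gamma_0=\chi_R$ and $\Gamma_k=\chi_{R+k}-\chi_{R+k-1}$ for $k\geq1$. In the strong operator topology,
\begin{equation}\label{eq:factor}
 \e^{-2tP}\chi_R=\sum_{k\geq0}\big(\e^{-tP}\chi_{R+k}\big)\big(\Gamma_k\e^{-tP}\chi_R\big).
\end{equation}
Property~(E) provides $\beta>0$ with $V(R+k)\leq\e^{\beta k}V(R)$. Hence
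\[
 \big\|\e^{-tP}\chi_{R+k}\big\|_q\leq C\e^{\beta k/q}V(R)^{1/q}.
\]
For the second factor we use $\|T\|_4\leq\|T\|^{1/2}\|T\|_2^{1/2}$. Heat-locality and bounded density give, for any $a>0$,
\[
 \big\|\Gamma_k\e^{-tP}\chi_R\big\|_4\leq C_a\e^{-ak/2}V(R)^{1/4}.
\]
Choose $a=2+2\beta/q$. By H\"older's inequality, the $k$-th term of \eqref{eq:factor} has $\Lc_p$ quasi-norm at most $C\e^{-k}V(R)^{1/p}$. Since $\|\cdot\|_p^{\min\{1,p\}}$ is subadditive, the series converges in $\Lc_p$, and $p$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $W=M_w$. By \eqref{eq:balls} and Proposition~\ref{P:improve},
\begin{equation}\label{eq:fourfifths}
 \|f(P)E_v\|_{4/5}^{4/5}\leq C_fv,\qquad v\geq1,\quad f\in\Ec.
\end{equation}
Lemma~\ref{L:dyadic}$(a)$ gives $f(P)W\in\Lc_{1,\infty}$ for all $f\in\Ec$. Thus Theorem~\ref{T:abstract} applies, with $a_f(v)=\nu_v(f)$. If $P$ admits a DOS, then $\nu_v(f)\to\int f\dd\nu_P$ by Section~\ref{S:manifolds}.
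\end{proof}

In particular, $f(P)\chi_R$ is trace class, so \eqref{eq:averages} agrees with the expression $V(R)^{-1}\Tr(\e^{-tP}\chi_R)$ used in \cite{HM}. Whether or not a DOS exists, \eqref{eq:main} and \eqref{eq:traces} give
\begin{equation}\label{eq:mean}
 \varphi(f(P)M_w)=L_\varphi\big(v\mapsto\nu_v(f)\big),\qquad f\in\Ec.
\end{equation}

\section{Proof of Theorem~\ref{T:weyl}}

In this section $X$ has Property~(F), $P$ is heat-local with bounded density, and $W=M_w$. Property~(F) makes $P$ and $W$ commute at infinity, in the following sense.

\begin{Lemma}\label{L:commute}
If $f\in C_c(\R)$ and $g\in C_c((0,\infty))$, then $\|[f(P),g(vW)]\|\to0$ as $v\to\infty$.
\end{Lemma}

\begin{proof}
The functions $f\in C_0([\lambda_0,\infty))$ with this property form a closed subspace, so it suffices to treat $f(\lambda)=\e^{-t\lambda}$. The operator $g(vW)$ is multiplication by $\gamma_v\circ\rho$, where $\gamma_v(R)=g\big(v/(1+V(R))\big)$. We have
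\[
 \delta_v:=\sup_{|R-R'|\leq1}|\gamma_v(R)-\gamma_v(R')|\to0.
\]
Indeed, $\gamma_v$ vanishes on any given bounded interval once $v$ is large, the function $s\mapsto g(\e^s)$ is uniformly continuous, and $\log(1+V(R+1))-\log(1+V(R))\to0$ as $R\to\infty$.

Let $\Omega_k=\chi_{k+1}-\chi_k$ and $G=\sum_{k\geq0}\gamma_v(k)\Omega_k$. Then $\|g(vW)-G\|\leq\delta_v$. Heat-locality gives $\|\Omega_k\e^{-tP}\Omega_l\|\leq C\e^{-|k-l|}$, and therefore
\[
 \big\|\Omega_k\big[\e^{-tP},G\big]\Omega_l\big\|\leq C\delta_v|k-l|\,\e^{-|k-l|}.
\]
Summing over the diagonals of this block matrix gives $\|[\e^{-tP},G]\|\leq C'\delta_v$.
\end{proof}

On the Hilbert space $\Lc_2$, left multiplication by the spectral projections of $P$ commutes with right multiplication by those of $W^{-1}=M_{1/w}$. Evaluate their joint spectral measure at the vectors $\chi_{[-n,n]}(P)E_n\in\Lc_2$, and let $n\to\infty$. This gives a positive Radon measure $\sigma$ on $\R\times[0,\infty)$, supported in $\R\times[1,\infty)$, such that
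\[
 \int f(\lambda)g(u)\dd\sigma(\lambda,u)=\Tr\big(f(P)g(W^{-1})\big)
\]
for bounded Borel functions $f$, $g$ of compact support. Viewing $\nu_v$ as a measure, we have $\nu_v(I)=v^{-1}\sigma(I\times[0,v])$. For bounded $I$, this is bounded in $v$. For $0\leq f\in C_c(\R)$, put
\[
 J_f(v):=\sigma\{(\lambda,u)\colon u<vf(\lambda)\}.
\]
If $P$ and $W$ commuted, $J_f(v)$ would be the number of eigenvalues of $f(P)W$ above $1/v$.

\begin{Proposition}\label{P:count}
Let $0\leq f\in C_c(\R)$, and let $T$ be either $f(P)W$ or $f^{1/2}(P)Wf^{1/2}(P)$. Then $n(1/v,T)/v$ and $J_f(v)/v$ have the same upper limit and the same lower limit as $v\to\infty$.
\end{Proposition}

\begin{proof}
Write $T=AWB$, where $(A,B)$ is $(f(P),1)$ or $(f^{1/2}(P),f^{1/2}(P))$. Let $q=4/5$, $0<\varepsilon<1/3$ and $K>\max\{1,\|f\|_\infty/\varepsilon\}$. Choose $g\in C_c((0,\infty))$ with $0\leq g(s)\leq s$, and with $g(s)=s$ on $[1/K,K]$. Put $G_v=g(vW)$ and $T_v=f(P)G_v$. Constants $C$ below do not depend on $\varepsilon$, $K$ or $v$, while $O(v)$ and $o(v)$ refer to $v\to\infty$ with $\varepsilon$ and $K$ fixed.

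\emph{Step 1: comparison of $vT$ with $T_v$.} Let $\vartheta(s)=1-g(s)/s\in[0,1]$. For $v\geq K$ we have $vT=T_v+Y_v+Z_v$, where
\[
 Y_v=vAWE_{v/K}\,\vartheta(vW)B,\qquad Z_v=A\,vW\vartheta(vW)(1-E_{v/K})B+A[G_v,B].
\]
By \eqref{eq:fourfifths} and Lemma~\ref{L:dyadic}$(a)$, $\|Y_v\|_q^q\leq Cv^q(v/K)^{1-q}=CK^{q-1}v$. Since $s\vartheta(s)\leq1/K$ for $s<K$, Lemma~\ref{L:commute} gives $\limsup_v\|Z_v\|\leq\|f\|_\infty/K<\varepsilon$. Hence, by \eqref{eq:kyfan}, for large $v$,
\begin{equation}\label{eq:step1}
 n(1+2\varepsilon,T_v)-C\varepsilon^{-q}K^{q-1}v\leq n(1/v,T)\leq n(1-2\varepsilon,T_v)+C\varepsilon^{-q}K^{q-1}v.
\end{equation}

\emph{Step 2: the singular values of $T_v$.} We have $G_v=E_{cv}G_v$ for some $c$ depending on $g$, so $\|T_v\|_1=O(v)$ by \eqref{eq:fourfifths}. For $j\geq1$, Lemma~\ref{L:commute} shows that $(f(P)^2G_v^2)^{j-1}-G_v^{2j-2}f(P)^{2j-2}\to0$ in norm. Put $F_v(\lambda,u)=f(\lambda)g(v/u)$. By cyclicity of the trace,
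\[
 \Tr\big(|T_v|^{2j}\big)=\Tr\big((f(P)^2G_v^2)^j\big)=\Tr\big(f(P)^{2j}G_v^{2j}\big)+o(v)=\int F_v^{2j}\dd\sigma+o(v).
\]
The singular values of $T_v$ and the values of $F_v$ lie in a fixed compact interval, and $\Tr(|T_v|^2)=\int F_v^2\dd\sigma=O(v)$. Let $h$ be continuous and vanish near $0$. Approximating $h(s)/s^2$ uniformly on that interval by polynomials in $s^2$, we obtain
\[
 \Tr\,h(|T_v|)=\int h(F_v)\dd\sigma+o(v).
\]
Taking $h$ between two indicator functions gives, for fixed $s>\varepsilon$,
\begin{equation}\label{eq:step2}
 \sigma\{F_v>s+\varepsilon\}-o(v)\leq n(s,T_v)\leq\sigma\{F_v>s-\varepsilon\}+o(v).
\end{equation}

\emph{Step 3: removal of the cut-off.} Since $g(v/u)\leq v/u$, we have $\sigma\{F_v>s\}\leq J_f(v/s)$ for all $s>0$. Conversely, suppose that $s\geq1$ and $u<vf(\lambda)/s$. Then $v/u>1/K$. So either $u<v/K$, or $g(v/u)=v/u$ and $F_v(\lambda,u)>s$. As $\sigma(\operatorname{supp}f\times[0,v/K])\leq Cv/K$, it follows that
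\[
 \sigma\{F_v>s\}\geq J_f(v/s)-Cv/K,\qquad s\geq1.
\]
Combining these bounds with \eqref{eq:step1} and \eqref{eq:step2}, we arrive at
\[
 J_f\Big(\frac v{1+3\varepsilon}\Big)-C\varepsilon^{-q}K^{q-1}v-o(v)\leq n(1/v,T)\leq J_f\Big(\frac v{1-3\varepsilon}\Big)+C\varepsilon^{-q}K^{q-1}v+o(v).
\]
Divide by $v$ and take upper or lower limits as $v\to\infty$. Then let $K\to\infty$, and finally $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:weyl}]
The operators $f(P)W$ and $|f|(P)W$ have the same singular values, so only $f\geq0$ need be considered. For such $f$, we have $\lambda(k,f(P)W)=\mu(k,f^{1/2}(P)Wf^{1/2}(P))$. By Proposition~\ref{P:count}, each of $(ii)$ and $(iii)$ is equivalent to the existence of
\begin{equation}\label{eq:Lambda}
 \Lambda(f):=\lim_{v\to\infty}J_f(v)/v,\qquad0\leq f\in C_c(\R),
\end{equation}
and the three limits then coincide.

Assume $(i)$, and define $\sigma_v(I\times I')=v^{-1}\sigma(I\times vI')$. For $0\leq f\in C_c(\R)$ and $s>0$,
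\[
 \int f(\lambda)\chi_{[0,s]}(u)\dd\sigma_v=s\,\nu_{sv}(f)\to s\int f\dd\nu_P.
\]
Hence $\sigma_v\to\nu_P\otimes\mathrm{d}u$ vaguely on $\R\times[0,\infty)$. The set $\{u<f(\lambda)\}$ is bounded, and its boundary in $\R\times[0,\infty)$ lies in the graph of $f$, which is a null set for $\nu_P\otimes\mathrm{d}u$. Therefore
\[
 J_f(v)/v=\sigma_v\{u<f(\lambda)\}\to\int f\dd\nu_P.
\]

Conversely, assume that the limits \eqref{eq:Lambda} exist. Then $\Lambda(f)=\lim_kk\lambda(k,f(P)W)=\Tr_\omega(f(P)W)$, so $\Lambda$ extends to a positive linear functional on $C_c(\R)$. Let $\nu$ be the corresponding Radon measure. If $O$ is open and bounded and $0\leq f\leq\chi_O$, then $J_f(v)\leq v\,\nu_v(O)$. If $I$ is compact and $f\geq\chi_I$, then $v\,\nu_v(I)\leq J_f((1+\delta)v)$ for every $\delta>0$. Optimising over $f$ and $\delta$ gives
\[
 \nu(O)\leq\liminf_{v\to\infty}\nu_v(O),\qquad\limsup_{v\to\infty}\nu_v(I)\leq\nu(I).
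\]
By the portmanteau theorem, $\nu_v\to\nu$ vaguely. By Section~\ref{S:manifolds}, this is $(i)$.
\end{proof}

\section{Roe's index theorem}\label{S:roe}

Let $X$ be oriented, of bounded geometry, and with Property~(F). Let $S=S^+\oplus S^-$ be a graded Clifford bundle of bounded geometry, with grading $\eta$ and Dirac operator $D$. Write $\mathbf I(D)$ for the Atiyah--Singer integrand, and $\alpha_t$ for the pointwise supertrace of the kernel of $\e^{-tD^2}$ on the diagonal, times the volume form.

By Property~(F), the balls $B(x_0,R_i)$ form a regular exhaustion in the sense of Roe for every sequence $R_i\uparrow\infty$. A limit along an ultrafilter of the averages over these balls is a functional $\mathfrak m$ associated with this exhaustion, and it defines a trace $\tau$ on Roe's uniformly smoothing operators. Roe's theorem \cite[Section~8]{Roe} states that
\begin{equation}\label{eq:roe}
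 \mathfrak m(\alpha_t)=\dim_\tau(\operatorname{Ind}D)=\mathfrak m(\mathbf I(D)),\qquad t>0.
\end{equation}
In \cite[Section~5]{HM} this index is written as a Dixmier trace, assuming Property~(D) and that $D^2$ admits a DOS on both $S^+$ and $S^-$. The following needs neither assumption.

\begin{Theorem}
Let $\iota(v)=v^{-1}\int_{B(x_0,R(v))}\mathbf I(D)$. For every $t>0$ and every positive normalised trace $\varphi$,
\[
 \varphi\big(\eta\e^{-tD^2}M_w\big)=L_\varphi(\iota).
\]
If $\iota(v)$ converges as $v\to\infty$, this number equals $\dim_\tau(\operatorname{Ind}D)$ for every $\tau$ as above.
\end{Theorem}

\begin{proof}
By Proposition~\ref{P:local}$(b)$, formula \eqref{eq:mean} applies to $D^2$ on $S^+$ and on $S^-$. Subtracting gives $\varphi(\eta\e^{-tD^2}M_w)=L_\varphi(a)$, where $a(v)=v^{-1}\int_{B(x_0,R(v))}\alpha_t$. The function $a-\iota$ is bounded. If it converges along a sequence $v_i\uparrow\infty$, then the limit is zero, by \eqref{eq:roe} for the radii $R(v_i)$. Thus $a(v)-\iota(v)\to0$, and $L_\varphi(a)=L_\varphi(\iota)$. If $\iota$ converges, its limit equals both $L_\varphi(\iota)$ and $\mathfrak m(\mathbf I(D))$.
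\end{proof}

\section{Examples}

We begin with a manifold of exponential growth, to which \cite[Theorem~1.3]{HM} does not apply.

\begin{Example}
On hyperbolic $3$-space, $V(R)=\pi(\sinh2R-2R)$, and the heat kernel of $P=-\Delta$ equals $(4\pi t)^{-3/2}\e^{-t}$ on the diagonal. Hence $P$ admits a DOS, and Theorem~\ref{T:main} gives
\[
 \varphi(f(-\Delta)M_w)=\frac1{4\pi^2}\int_1^\infty f(\lambda)\sqrt{\lambda-1}\dd\lambda,\qquad f\in\Ec.
\]
The theorem applies in the same way on every non-compact homogeneous Riemannian manifold.
\end{Example}

Next we turn to the conjecture of \cite{AMSZ}. In \cite[Section~1]{AHMSZ}, a diagonal operator on $\ell_2(\mathbb N)$ which oscillates on dyadic scales is used to separate measurability from existence of the DOS, and the case of Schr\"odinger operators is left open. We place such an oscillation in a slowly varying potential; compare the homogeneous potentials of \cite{AMZS}. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

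\begin{Proposition}\label{P:conjecture}
Let $H=-\Delta+U$ on $\R^d$, where $U(x)=\sin\log\langle x\rangle$. Then $H$ does not admit a density of states. Nevertheless, for each $f\in C_c(\R)$, all positive normalised traces agree on $f(H)M_{\langle x\rangle^{-d}}$.
\end{Proposition}

\begin{proof}
Take $x_0=0$. By the Feynman--Kac formula, the heat kernel on the diagonal is
\[
 \e^{-tH}(x,x)=(4\pi t)^{-d/2}\,\mathbb E\exp\bigg(-\int_0^tU(x+b_s)\dd s\bigg),
\]
where $b$ is a Brownian bridge from $0$ to $0$. The potential is bounded and $\nabla U\to0$ at infinity. By dominated convergence, $\e^{-tH}(x,x)=(4\pi t)^{-d/2}\e^{-t\sin\log|x|}+o(1)$ as $|x|\to\infty$. Integration in polar coordinates gives
\[
 \frac{\Tr(\chi_R\e^{-tH}\chi_R)}{V(R)}=\frac{\Phi_t(\log R)}{(4\pi t)^{d/2}}+o(1),\qquad\Phi_t(y)=d\int_0^\infty\e^{-ds}\e^{-t\sin(y-s)}\dd s.
\]
The function $\Phi_t$ is $2\pi$-periodic. It is not constant, since $\Phi_t+\Phi_t'/d=\e^{-t\sin y}$. So $H$ admits no DOS. Nor does it have one as defined in \cite{AMSZ} through indicator functions of intervals, since that would force $\nu_v(f)$ to converge for all $f\in C_c(\R)$.

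Since $\log R(v)=d^{-1}\log v+\mathrm{const}+o(1)$, for $f(\lambda)=\e^{-t\lambda}$ we have $\nu_v(f)=\Psi(\log v)+o(1)$ with $\Psi$ continuous and periodic. Let $c$ be the mean of $\Psi$. The sequence $\int_1^{2^j}(\Psi(\log v)-c)\,\mathrm{d}v/v$ is bounded, so Banach limits vanish on its successive differences. By \eqref{eq:mean}, $\varphi(\e^{-tH}M_w)=c$ for every $\varphi$. By \eqref{eq:approx} and \eqref{eq:mean}, $\varphi(f(H)M_w)$ is independent of $\varphi$ for all $f\in\Ec$.

Finally, $\langle x\rangle^{-d}=(V(1)+h(x))w(x)$ with $h\in C_0(\R^d)$. The operator $f(H)M_wM_h$ is the limit in $\Lc_{1,\infty}$ of the trace class operators $f(H)M_wM_h\chi_R$, so $\varphi$ vanishes on it. Hence $\varphi(f(H)M_{\langle x\rangle^{-d}})=V(1)\varphi(f(H)M_w)$.
\end{proof}

It remains to show that the two growth conditions are necessary.

\begin{Proposition}\label{P:sharp}
On every $X$ there are a heat-local operator $P$ on $L_2(X)$ admitting a density of states, and a function $0\leq f\in C_c(\R)$, with the following properties.
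\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $X$ does not have Property~$($E$)$, then $f(P)M_w\notin\Lc_{1,\infty}$.
\item[$(b)$] If $X$ does not have Property~$($F$)$, then $k\lambda(k,f(P)M_w)$ has no finite limit.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $k\geq0$, let $X_k=\{k\leq\rho<k+1\}$, and put
\[
 \ell_k=V(k+1)-V(k),\qquad N_k=\lfloor V(k+1)\rfloor-\lfloor V(k)\rfloor,\qquad a_k=\frac1{\ell_k}\log\frac{1+V(k+1)}{1+V(k)}.
\]
Then $|N_k-\ell_k|<1$. The number $a_k$ is the mean of $w$ over $X_k$, so $a_k\to0$. For any positive integer $m_k$, the functions
\[
 e_{k,j}=\ell_k^{-1/2}\exp\big(2\pi\mathrm{i}\,jm_k\,(V\circ\rho)/\ell_k\big)\chi_{X_k},\qquad1\leq j\leq N_k,
\]
are orthonormal, because $V\circ\rho$ pushes the volume forward to Lebesgue measure. The matrix $(\langle M_we_{k,i},e_{k,j}\rangle)_{i,j}$ has diagonal entries $a_k$. Its other entries tend to $0$ as $m_k\to\infty$, by the Riemann--Lebesgue lemma. Fix $m_k$ so large that all its eigenvalues lie strictly between $(1-\varepsilon_k)a_k$ and $(1+\varepsilon_k)a_k$, where $\varepsilon_k=1/(k+2)$.

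Complete these functions to an orthonormal basis of each $L_2(X_k)$, and list all the added vectors as $\xi_1,\xi_2,\dots$. Define $P$ by $Pe_{k,j}=0$ and $P\xi_n=n\xi_n$, and let $\Pi$ be the projection onto $\ker P$. The semigroup commutes with $\chi_k$ for every integer $k$. Hence $(1-\chi_{R+r})\e^{-tP}\chi_R=0$ for $r\geq1$, and $P$ is heat-local. The operator $\e^{-tP}-\Pi$ is trace class, and for $k\leq R<k+1$,
\[
 \Tr(\chi_R\Pi\chi_R)=\lfloor V(k)\rfloor+\frac{N_k}{\ell_k}\big(V(R)-V(k)\big)=V(R)+O(1).
\]
So $P$ admits the DOS $\delta_0$. Choose $f\geq0$ supported in $(-1,1)$ with $f(0)=1$. Then $f(P)=\Pi$. The operator $\Pi M_w$ is compact, and it has the same non-zero eigenvalues as $T=\Pi M_w\Pi$, the direct sum of the matrices above.

Since $V(R+1)/V(R)\leq V(k+2)/V(k)$ for $k=\lfloor R\rfloor\geq1$, both properties can be tested on integer radii. If (E) fails, then $N_ka_k\to\infty$ along a subsequence. As $\mu(N_k-1,\Pi M_w)\geq\mu(N_k-1,T)\geq a_k/2$, this proves $(a)$. If (F) fails, then $N_ka_k$ is bounded away from $0$ along a subsequence. On the other hand,
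\[
 N_ka_k\leq a_k\,n\big((1-\varepsilon_k)a_k,T\big)-a_k\,n\big((1+\varepsilon_k)a_k,T\big),
\]
and the right-hand side would tend to $0$ if $s\,n(s,T)$ had a finite limit as $s\to0$. This proves $(b)$.
\end{proof}

\end{document}
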